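\documentclass[oneside, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cy}{\mathrm{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cusps}{\mathrm{cusps}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tors}{\operatorname{tors}}

\title[Gonality and torsion]{Gonality of Igusa curves and the optimal torsion bound over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

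\begin{document}

\begin{abstract}
We determine how large the torsion subgroup of a non-isotrivial elliptic curve $E$ over a function field $K$ of characteristic $p > 0$ can be in terms of the gonality $\gamma$ of $K$. We prove that $|E(K)_{\tors}| \le 25p\gamma/(p - 1)$, and we describe all cases of equality, of which there are infinitely many in every characteristic. To do so, we compute the gonality of the Igusa curve of level $p^n$ for all $p$ and $n$, which equals $p^{n - 1}\lfloor p/6 \rfloor$ when $p \ge 7$. More generally, for every torsion structure of order divisible by $p$, we give an exact formula for the gonality of its modular curve in terms of its prime-to-$p$ part.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic $p > 0$ and a curve $C/k$, and write $K := k(C)$. Curves are smooth, projective, and geometrically irreducible unless they are given by an affine equation. The \emph{gonality} $\gamma(C)$ is the least degree of a non-constant function on $C$ over $\overline{k}$. It is at most $[K : k(t)]$ for every $t \in K \setminus k$, so it plays the role of the degree of a number field. An elliptic curve $E/K$ is \emph{non-isotrivial} if $j(E) \notin k$, in which case its torsion subgroup $E(K)_{\tors}$ is finite.

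Merel bounded the torsion of an elliptic curve over a number field in terms of the degree \cite{Mer96}. This paper is about the best possible form of the corresponding statement over $K$. Levin gave a bound in terms of the genus of $C$ \cite{Lev68}, and the groups that occur over $k(t)$ were classified by Cox and Parry \cite{CP80} and by McDonald \cite{McD18}. A bound in terms of the gonality follows in characteristic zero from the work of Abramovich \cite{Abr96}. In characteristic $p$, Poonen proved that there is a bound depending only on $p$ and the gonality \cite{Poo07}. The $p$-primary part was studied by Schweizer, who placed the gonality of the Igusa curve of level $p$ between roughly $p/24$ and $p/6$, and showed that it is multiplied by $p$ at each higher level, apart from a few small prime powers \cite{Sch05}.

The following result gives the optimal constant in every characteristic. Throughout, $\Cy_n$ stands for a cyclic group with $n$ elements.

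\begin{theorem}
\label{thm:torsion}
Let $k$ be a field of characteristic $p > 0$, let $K$ be the function field of a curve $C/k$, and let $E/K$ be a non-isotrivial elliptic curve. Then
$$ |E(K)_{\tors}| \le \frac{25p}{p - 1} \cdot \gamma(C). $$
Equality holds precisely when $E(K)_{\tors} \cong \Cy_{5p^n} \oplus \Cy_5$ and $\gamma(C) = p^{n - 1}(p - 1)$ for some $n \ge 1$. For every $p$ and every $n \ge 1$, this happens over some finite field $k$.
\end{theorem}

In particular, a non-isotrivial elliptic curve over an extension of $k(t)$ of degree $d$ has at most $50d$ torsion points, whatever the characteristic $p$ may be.

Theorem \ref{thm:torsion} comes from a computation for each group separately. A \emph{level} is a pair $(m, N)$ of positive integers with $m \mid N$ and $p \nmid N$. Every finite subgroup of $E(K)$ has the shape $\Cy_{p^nN} \oplus \Cy_m$ for some level and some $n \ge 0$. It gives a map from $C_{\overline{k}}$ to an \emph{Igusa curve} $I_n(m, N)$, whose definition is recalled in Section \ref{sec:background}. The curve $I_0(m, N)$ is the usual modular curve $X_1(m, N)$, while $I_n(1, 1)$ is the classical Igusa curve of level $p^n$. Write $\gamma_n := \gamma(I_n(m, N))$.

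\begin{theorem}
\label{thm:gonality}
Let $(m, N)$ be a level in characteristic $p$, and let $n \ge 1$. If $(m, N)$ is not one of the nine levels in the left table, then
$$ \gamma_n = p^{n - 1}(p - 1)\gamma_0. $$
For these nine levels $\gamma_n = p^{n - 1}\max(1, c)$, apart from the five cases in the right table.

\bigskip

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}[t]{|c|c|}
\hline
$(m, N)$ & $c$ \\
\hline
$(1, 1)$ & $\lfloor p/6 \rfloor$ \\
\hline
$(1, 2)$ & $\lfloor p/4 \rfloor$ \\
\hline
$(1, 3)$ & $\lfloor p/3 \rfloor$ \\
\hline
$(1, 4)$ & $(p - 1)/2$ \\
\hline
$(2, 2)$ & $(p - 3)/2$ \\
\hline
$(1, 5), (1, 6), (2, 4), (3, 3)$ & $p - 2$ \\
\hline
\end{tabular}
\quad
\begin{tabular}[t]{|c|c|c|}
\hline
$(m, N)$ & $p$ & $\gamma_n$ \\
\hline
$(1, 1)$ & $2$ & $\max(1, 2^{n - 3})$ \\
\hline
$(1, 1)$ & $3$ & $\max(1, 3^{n - 2})$ \\
\hline
$(1, 1)$ & $5$ & $\max(1, 4 \cdot 5^{n - 2})$ \\
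\hline
$(1, 2)$ & $3$ & $\max(1, 2 \cdot 3^{n - 2})$ \\
\hline
$(1, 3)$ & $2$ & $\max(1, 2^{n - 2})$ \\
\hline
\end{tabular}
\end{center}
\end{theorem}

\medskip

The proof of Theorem \ref{thm:gonality} occupies Sections \ref{sec:large} and \ref{sec:small}. Like Schweizer, we climb the Igusa tower with the Castelnuovo--Severi inequality. At the bottom of the tower, the nine small levels are handled by a weighted version of Max Noether's argument for plane curves \cite{Har86}. We do not determine the prime-to-$p$ gonality $\gamma_0$ exactly. Theorem \ref{thm:torsion} only needs the estimate $\gamma_0 \ge mN/25$, which is proved in Section \ref{sec:tame}. The pieces are assembled in Section \ref{sec:proofs}.

\section{Background}
\label{sec:background}

Until Section \ref{sec:proofs}, the field $k$ is algebraically closed. A function of minimal degree on a curve is not a $p$-th power, so it defines a separable map to $\PP^1$. For a non-constant morphism of curves $X \to Y$ of degree $r$, there are the inequalities \cite[Proposition A.1]{Poo07}
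\begin{equation}
\label{eq:basic}
\gamma(Y) \le \gamma(X) \le r\gamma(Y), \qquad \gamma(X) \le \tfrac{1}{2}(g(X) + 3).
\end{equation}
Two classical tools give lower bounds for the degree of a function.

\begin{lemma}
\label{lem:castelnuovo}
Let $X \to Y$ be a separable morphism of curves of degree $r \ge 2$ whose different has degree $\delta$, and let $f \in k(X)$ generate $k(X)$ over $k(Y)$. Then $\deg f \ge \delta/(2r - 2)$.
\end{lemma}

\begin{proof}
The Castelnuovo--Severi inequality \cite[Theorem 3.11.3]{Sti09} states that $g(X) \le rg(Y) + (r - 1)(\deg f - 1)$. On the other hand, the Riemann--Hurwitz formula gives $g(X) = rg(Y) - (r - 1) + \delta/2$.
\end{proof}

\begin{lemma}
\label{lem:residue}
Let $f$ be a function of degree $d$ on a curve $X$, and let $\lambda \in k$ be such that $f^{-1}(\lambda)$ consists of $d$ distinct points $P_1, \dots, P_d$. Then a regular differential $\eta$ on $X$ that vanishes at $P_2, \dots, P_d$ also vanishes at $P_1$.
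\end{lemma}

\begin{proof}
Otherwise $\eta/(f - \lambda)$ would have a simple pole at $P_1$ and no other pole, contrary to the residue theorem.
\end{proof}

Now fix a level $(m, N)$ and a primitive $m$-th root of unity $\zeta_m \in k$. Consider tuples $(E, P, Q, R)$, where $E$ is an ordinary elliptic curve, the points $P$ and $Q$ define an embedding $\Cy_N \oplus \Cy_m \hookrightarrow E$ with Weil pairing $e_m((N/m)P, Q) = \zeta_m$, and $R$ generates the kernel of the iterated Verschiebung $V^n : E^{(p^n)} \to E$. Their coarse moduli space is irreducible \cite[Section 12.6]{KM85}, and $I_n = I_n(m, N)$ is its smooth projective model. Set
$$ w = w(m, N) := \frac{mN^2}{24}\prod_{\ell \mid N}\left(1 - \frac{1}{\ell^2}\right), $$
where $\ell$ runs over primes, so that $24w$ is the index of the corresponding congruence subgroup in $\mathrm{SL}_2(\Z)$. Call a level \emph{large} if $w \ge 2$, and \emph{small} otherwise. The small levels are the nine in Theorem \ref{thm:gonality}, and those in the last row have $w = 1$.

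If $p^nN \ge 3$, then the generic tuple has no non-trivial automorphism. In this case there is a universal tuple over $k(I_n)$, and the map $I_{n + 1} \to I_n$ is Galois, with group the kernel of $(\Z/p^{n + 1})^\times \to (\Z/p^n)^\times$. Moreover, for any level $(m', N')$ with $m \mid m'$ and $N \mid N'$, the map $I_n(m', N') \to I_n(m, N)$ is separable of degree $w(m', N')/w(m, N)$.

\begin{lemma}
\label{lem:moduli}
Let $K = k(C)$, and let $E/K$ be a non-isotrivial elliptic curve such that $E(K)$ contains $\Cy_{p^nN} \oplus \Cy_m$. Then $\gamma(C) \ge \gamma_n$. Conversely, if $p^nN \ge 3$, then such an elliptic curve exists for $C = I_n$.
\end{lemma}

\begin{proof}
The curve $E$ is ordinary, since supersingular $j$-invariants lie in $\F_{p^2}$. The iterated Frobenius $F^n : E \to E^{(p^n)}$ sends a point of order $p^n$ to a generator of $\ker V^n$, and the generator of $\Cy_m$ can be chosen to give the Weil pairing $\zeta_m$. This defines a non-constant map $C \to I_n$, so \eqref{eq:basic} applies. For the converse, take $E^{(p^n)}$ with the points $F^nP$, $F^nQ$, and $R$, where $(E, P, Q, R)$ is the universal tuple.
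\end{proof}

The geometry of these curves is described by the following result.

\begin{theorem}[Igusa \cite{Igu68}, Katz and Mazur {\cite[Chapters 10 and 12]{KM85}}]
\label{thm:igusa}
Let $w \ge 1$ and $n \ge 1$.
\begin{enumerate}
\item The Hodge bundle $\omega$ on $I_0$ has degree $w$, and the Kodaira--Spencer map is an isomorphism $\omega^2 \cong \Omega^1(\cusps)$.
\item The Hasse invariant $H$, which is a section of $\omega^{p - 1}$, has simple zeros at the $(p - 1)w$ supersingular points of $I_0$ and no other zeros.
\item The map $I_n \to I_0$ has degree $p^{n - 1}(p - 1)$. It is totally ramified at the supersingular points, and unramified everywhere else.
\item On $I_n$, the bundle $\Omega^1(\cusps)$ has degree $p^{2n - 1}(p - 1)w$.
\end{enumerate}
Furthermore, on any family of ordinary elliptic curves, the generators of $\ker V$ correspond naturally to the invariant differentials with Hasse invariant $1$.
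\end{theorem}

The genus and the number of cusps of $I_0$ are the same as in characteristic zero. In particular, $I_0$ has genus zero exactly for the levels $(1, N)$ with $N \le 10$ or $N = 12$, the levels $(2, N)$ with $N \le 8$, and the levels $(3, 3)$, $(3, 6)$, $(4, 4)$, and $(5, 5)$ \cite{CP80}.

The next lemma reduces the gonality of a whole tower to that of one of its curves. For the level $(1, 1)$, the argument goes back to Schweizer \cite{Sch05}.

\begin{lemma}
\label{lem:tower}
Let $n \ge 1$ be such that $p^nN \ge 3$ and
$$ \beta_n := \tfrac{1}{2}p^{2n}(p - 1)w > p\gamma_n - 1. $$
Then $\gamma_i = p^{i - n}\gamma_n$ for all $i \ge n$.
\end{lemma}

\begin{proof}
Choose a prime $\ell \ge 5$ different from $p$, and write $I_i'$ and $w' \ge 1$ for the data attached to the level $(m, N\ell)$. By Theorem \ref{thm:igusa}, the map $I_{n + 1}' \to I_n'$ has degree $p$ and is unramified at the cusps, so its different has degree
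\begin{equation}
\label{eq:different}
p^{2n + 1}(p - 1)w' - p \cdot p^{2n - 1}(p - 1)w' = p^{2n}(p - 1)^2w'.
\end{equation}
Let $f \in k(I_{n + 1}) \setminus k(I_n)$. The maps $I_{n + 1} \to I_n$ and $I_{n + 1}' \to I_n'$ have the same Galois group of order $p$, and this group moves $f$. Thus $f$ generates $k(I_{n + 1}')$ over $k(I_n')$. Its degree on $I_{n + 1}'$ is $(w'/w)\deg f$, so Lemma \ref{lem:castelnuovo} gives $\deg f \ge \beta_n$. As $\deg f$ is an integer, it is at least $p\gamma_n$.

The least degree on $I_{n + 1}$ of a non-constant function in $k(I_n)$ is exactly $p\gamma_n$, so $\gamma_{n + 1} = p\gamma_n \ge 2$. Finally, $\beta_{n + 1} = p^2\beta_n > p^2(\gamma_{n + 1} - 1) \ge p\gamma_{n + 1}$, so the lemma follows by induction.
\end{proof}

\section{Prime-to-$p$ torsion}
\label{sec:tame}

The lower bound for $\gamma_0$ starts from Ogg's use of supersingular points \cite{Ogg74}. Counting them alone loses a factor of about $p$, which we recover with a Wronskian in the manner of St\"ohr and Voloch \cite{SV86}. A related bound for the geometric gonality of maximal curves appears in \cite[Theorem 6.1]{Max26}.

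Let $w \ge 1$, and let $\cH$ be the first de Rham cohomology of the universal elliptic curve, extended canonically to $I_0$. It is an extension of $\omega^{-1}$ by $\omega$, and it carries the Gauss--Manin connection $\nabla$, which has logarithmic poles at the cusps \cite[Appendix 1]{Kat73}. Let $\cU \subseteq \cH$ be the line subbundle that agrees with the conjugate filtration away from the cusps. It is stable under $\nabla$, and away from the cusps the projection $\cU \to \omega^{-1}$ is given by the Hasse invariant.

This projection does not vanish at a cusp. Indeed, the residue of $\nabla$ preserves the fibre of $\cU$, but it does not preserve the fibre of $\omega$, by Theorem \ref{thm:igusa}(1). Hence $\deg \cU = -pw$, and the fibres of $\cU$ and $\omega$ coincide exactly at the supersingular points.

Finally, Katz's formula \cite[Theorem 3.2]{Kat72} states that the $p$-curvature of $\nabla$ kills $\cU$ and maps $\cH/\cU$ to $\cU$ by a Frobenius twist of the Kodaira--Spencer map. In particular, it is non-zero and nilpotent at the generic point.

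\begin{lemma}
\label{lem:wronskian}
Let $w \ge 1$. Then $8\gamma_0 > w$.
\end{lemma}

\begin{proof}
Define a $k$-morphism $\Phi : I_0 \to I_0$ by
$$ \Phi(E, P, Q) := (E^{(p^2)}, \ p^{-1}F^2P, \ p^{-1}F^2Q), $$
where $p$ is inverted modulo $N$. The Weil pairing is preserved because $F^2$ has degree $p^2$. Since $j \circ \Phi = j^{p^2}$ and $j$ is separable, $\Phi$ is purely inseparable of degree $p^2$. If $E$ is supersingular, then $F^2$ is multiplication by $p$ followed by an isomorphism. Thus $\Phi$ fixes every point of the supersingular divisor $S$.

Let $f : I_0 \to \PP^1$ have degree $d := \gamma_0$, and let $r := \lfloor p/4 \rfloor$. The bundle $\cV := \Sym^r\cH \otimes \cO^{\oplus 2}$ has rank $2r + 2$ and degree $0$. Give it the connection induced by $\nabla$ and by the trivial connection on $\cO^{\oplus 2}$. The tautological inclusion $\cO(-1) \subseteq \cO^{\oplus 2}$ on $\PP^1$ yields two line subbundles
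$$ \cA := \omega^r \otimes f^*\cO(-1), \qquad \cB := \cU^r \otimes (f \circ \Phi)^*\cO(-1), $$
of degrees $rw - d$ and $-rpw - p^2d$. The differential of $f \circ \Phi$ is zero, so $\cB$ is stable under $\nabla$. The fibres of $\cA$ and $\cB$ coincide along $S$, so the map $\cA \to \cV/\cB$ extends to a map $\cA(S) \to \cV/\cB$.

We claim that, at the generic point, the smallest $\nabla$-stable subspace $\cW \subseteq \cV$ containing $\cA$ is $\cV$ itself. Let $\psi := \nabla_D^p - \nabla_{D^p}$ be the $p$-curvature of $\cV$ along a non-zero derivation $D$. It is nilpotent and preserves $\cW$. It acts on $\Sym^r\cH$ as a derivation and $r < p$, so its image is the kernel of the horizontal projection
$$ \cV \to (\cH/\cU)^r \otimes \cO^{\oplus 2}. $$
The image of $\cA$ in this space of dimension $2$ is the line $(\cH/\cU)^r \otimes (1, f)$, which is not stable because $Df \ne 0$. Therefore $\cW + \psi\cV = \cV$, and the nilpotence of $\psi$ gives $\cW = \cV$.

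It follows that a local generator $s$ of $\cA(S)$ has a non-zero Wronskian $s \wedge \nabla s \wedge \dots \wedge \nabla^{2r}s$ in $\det(\cV/\cB)$. These Wronskians define a non-zero map of line bundles
$$ \cA(S)^{2r + 1} \to \det(\cV/\cB) \otimes \Omega^1(\cusps)^{r(2r + 1)}. $$
Comparing degrees gives
$$ (2r + 1)(rw - d + (p - 1)w) \le rpw + p^2d + 2r(2r + 1)w, $$
which rearranges to
$$ (r + 1)(p - 2r - 1)w \le (p^2 + 2r + 1)d. $$
The difference $8(r + 1)(p - 2r - 1) - (p^2 + 2r + 1)$ equals $3$ if $p = 2$, equals $6r - 2$ if $p = 4r + 1$, and equals $6r + 6$ if $p = 4r + 3$. It is always positive, so $8d > w$.
\end{proof}

\begin{proposition}
\label{prop:tame}
Let $(m, N)$ be a level. Then $mN \le 25\gamma_0$, with equality only for the level $(5, 5)$.
\end{proposition}

\begin{proof}
We may assume that $mN \ge 25$, so that $N \ge 5$ and $w \ge 1$. If $N \in \{9, 11, 12\}$ or $N \ge 13$, then $N\prod_{\ell \mid N}(1 - \ell^{-2}) > 192/25$, where the case $N \ge 13$ uses that the product exceeds $6/\pi^2$. In these cases Lemma \ref{lem:wronskian} gives $\gamma_0 > w/8 > mN/25$. The remaining levels are
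$$ (5, 5), \quad (6, 6), \quad (7, 7), \quad (4, 8), \quad (8, 8), \quad (5, 10), \quad (10, 10). $$
The first has $\gamma_0 = 1$, and the second has positive genus, so $\gamma_0 \ge 2$. The next three have $w = 14, 8, 16$, so Lemma \ref{lem:wronskian} gives $\gamma_0 \ge 2, 2, 3$ respectively.

The curve $I_0(5, 10)$ has genus $4$ and is a triple cover of $I_0(5, 5) \cong \PP^1$, with different of degree $12$. A function on it either comes from $I_0(5, 5)$ or satisfies the hypothesis of Lemma \ref{lem:castelnuovo}, so $\gamma_0 \ge 3$. Similarly, $I_0(10, 10)$ has genus $13$ and is a double cover of $I_0(5, 10)$, with different of degree $12$, so $\gamma_0 \ge 6$. For each of the last six levels, these bounds give $mN < 25\gamma_0$.
\end{proof}

\section{Large levels}
\label{sec:large}

\begin{lemma}
\label{lem:upper}
Let $(m, N)$ be a large level. Then $\gamma_0 \le w/2$.
\end{lemma}

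\begin{proof}
By \eqref{eq:basic}, the inequality passes from a large level to any level that covers it. It therefore suffices to treat $(2, 6)$, $(3, 6)$, $(4, 4)$, $(5, 5)$, and $(1, N)$ for $N \ge 7$. The first four have genus zero, as do $(1, 7)$ and $(1, 8)$, so that $\gamma_0 = 1 \le w/2$. For $N \ge 9$, the number of cusps of $I_0(1, N)$ is
$$ \tfrac{1}{2}\sum_{e \mid N}\varphi(e)\varphi(N/e) \ge 8. $$
By Theorem \ref{thm:igusa}(1), its genus is then at most $w - 3$, and \eqref{eq:basic} gives $\gamma_0 \le w/2$.
\end{proof}

\begin{proposition}
\label{prop:large}
Let $(m, N)$ be a large level, and let $n \ge 1$. Then $\gamma_n = p^{n - 1}(p - 1)\gamma_0$.
\end{proposition}

\begin{proof}
Let $f \in k(I_1) \setminus k(I_0)$, and let $Y \to I_0$ be the cover with function field $k(I_0)(f)$, say of degree $r \ge 2$. By Theorem \ref{thm:igusa}, it is tame and totally ramified at $(p - 1)w$ points, so its different has degree $(r - 1)(p - 1)w$. By Lemmas \ref{lem:castelnuovo} and \ref{lem:upper}, the degree of $f$ on $Y$, and hence on $I_1$, is at least
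$$ \tfrac{1}{2}(p - 1)w \ge (p - 1)\gamma_0. $$
The least degree on $I_1$ of a non-constant function in $k(I_0)$ is exactly $(p - 1)\gamma_0$, so $\gamma_1 = (p - 1)\gamma_0$. Now $\beta_1 \ge p^2\gamma_1$ by Lemma \ref{lem:upper}, so Lemma \ref{lem:tower} applies with $n = 1$.
\end{proof}

\begin{example}
\label{ex:sharp}
Let $p \ne 5$ and $n \ge 1$. The curve $I_n(5, 5)$ has gonality $p^{n - 1}(p - 1)$. By Lemma \ref{lem:moduli}, its function field carries a non-isotrivial elliptic curve containing $\Cy_{5p^n} \oplus \Cy_5$, which has order $25p^n$.
\end{example}

\section{Small levels}
\label{sec:small}

For a small level, the curve $I_1$ has a model in a weighted plane, whose gonality is controlled by the following lemma.

\begin{lemma}
\label{lem:plane}
Let $a \le b$ be positive integers prime to $p$, and give the variables $u$ and $v$ the weights $a$ and $b$. Let $H \in k[u, v]$ be squarefree and homogeneous of weight $p - 1$, with $H - 1$ irreducible. Then the smooth projective model $Y$ of the affine curve $H = 1$ satisfies $b\gamma(Y) \ge p - 1 - a$.
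\end{lemma}

\begin{proof}
Euler's identity reads $auH_u + bvH_v = -H$. Hence the affine curve is smooth, and the differential $\eta := du/H_v = -dv/H_u$ has neither zeros nor poles on it. We first show that $G\eta$ is regular on $Y$ whenever all monomials of $G \in k[u, v]$ have weight at most $p - 2 - a - b$.

Consider a point of $Y$ at infinity. The roles of $u$ and $v$ in this step are symmetric, so we may assume that $\ord(u)/a \le \ord(v)/b$, and hence that $\ord(u) < 0$. Pass to the tame extension of the completion obtained by adjoining $t := u^{-1/a}$. Then $v = zt^{-b}$ with $z$ integral, and $H(1, z) = t^{p - 1}$.

The reduction $z_0$ of $z$ is a simple root of $H(1, Z)$. Otherwise Euler's identity would make $(1, z_0)$ a singular point of $H = 0$, and by homogeneity there would be infinitely many singular points, which is impossible for a squarefree $H$. Thus $H_v(1, z)$ is a unit, and
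$$ \eta = -\frac{a}{H_v(1, z)} \cdot t^{p - 2 - a - b}\,dt. $$
So $G\eta$ is regular in the extension. A pole of a differential remains a pole in a tame extension, so $G\eta$ is regular at the given point of $Y$.

Now let $d := \gamma(Y)$, and suppose that $bd \le p - 2 - a$. A general fibre of a function of degree $d$ consists of distinct affine points $P_1, \dots, P_d$. For each $i \ge 2$, choose one of $u - u(P_i)$ and $v - v(P_i)$ that is non-zero at $P_1$, and let $G$ be the product of these choices. Its monomials have weight at most $b(d - 1) \le p - 2 - a - b$, so $G\eta$ contradicts Lemma \ref{lem:residue}.
\end{proof}

\begin{proposition}
\label{prop:bottom}
Let $(m, N)$ be a small level, and assume that $p \ge 5$ if $N = 1$. Then $\gamma_1 = \max(1, c)$, where $c$ is as in Theorem \ref{thm:gonality}.
\end{proposition}

\begin{proof}
Triples $(E, P, Q)$ together with a non-zero invariant differential are parameterised by an open subset of a plane with coordinates $u$ and $v$, and rescaling the differential acts on the coordinates with weights $a$ and $b$. If $w = 1$, then $\omega \cong \cO(1)$ on $I_0 \cong \PP^1$, so we take a basis $u, v$ of its sections, and $a = b = 1$. For the other levels we use the following normal forms.

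\medskip

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$(m, N)$ & Weierstrass equation & $(a, b)$ \\
\hline
$(1, 1)$ & $y^2 = x^3 + ux + v$ & $(4, 6)$ \\
\hline
$(1, 2)$ & $y^2 = x^3 + ux^2 + vx$ & $(2, 4)$ \\
\hline
$(1, 3)$ & $y^2 + uxy + vy = x^3$ & $(1, 3)$ \\
\hline
$(1, 4)$ & $y^2 + uxy + uvy = x^3 + vx^2$ & $(1, 2)$ \\
\hline
$(2, 2)$ & $y^2 = x(x - u)(x - v)$ & $(2, 2)$ \\
\hline
\end{tabular}
\end{center}

\medskip

In every case $p \nmid ab$ and $w = 1/(ab)$. The Hasse invariant is a homogeneous polynomial $H(u, v)$ of weight $p - 1$. It is squarefree, since it has simple zeros on the moduli stack of elliptic curves and does not vanish on nodal cubics. By the last statement of Theorem \ref{thm:igusa}, $I_1$ is the smooth projective model of $H = 1$. Lemma \ref{lem:plane} then gives
$$ \gamma_1 \ge \left\lceil \frac{p - 1 - a}{b} \right\rceil = c. $$

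For the upper bound, suppose first that $a < b$. Either $H$ does not involve $v$ and the curve is a line, or $u$ is a non-constant function of degree $\deg_v H \le \lfloor (p - 1)/b \rfloor = c$. If $a = b$, then $H = 1$ is a plane curve of degree $(p - 1)/a = c + 1$. Either it is a line, or the projection from one of its affine points has degree $c$.
\end{proof}

\begin{example}
Let $p \ge 5$ and $d \ge 1$. By Lemma \ref{lem:moduli} and Proposition \ref{prop:bottom}, some non-isotrivial elliptic curve over a function field of characteristic $p$ and gonality at most $d$ has a point of order $p$ if and only if $p \le 6d + 5$.
\end{example}

\begin{lemma}
\label{lem:sporadic}
The curve $I_2(1, 1)$ in characteristic $5$ has gonality $4$, and the curve $I_2(1, 2)$ in characteristic $3$ has gonality $2$.
\end{lemma}

\begin{proof}
In both cases $H$ is a non-zero multiple of $u$, so $I_1$ is the $v$-line. Use the auxiliary level $(m, N\ell)$ from the proof of Lemma \ref{lem:tower}. On $I_1$, the invariant $c_4$ of the normal form is a non-zero constant, so the reduction is good or multiplicative at every finite value of $v$. Hence $I_1' \to I_1$ is tame above these values, and no supersingular point lies above them.

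By Theorem \ref{thm:igusa}(3), the cyclic cover $I_2 \to I_1$ of degree $p$ is therefore unramified away from $v = \infty$. It has an equation
$$ z^p - z = q(v), $$
where $q$ is a polynomial whose degree $e$ is prime to $p$.

On $I_1'$, the Hasse invariant is the $(p - 1)$-st power of a section $h$ of $\omega$ with simple zeros at the $(p - 1)w'$ supersingular points. The function $v$ is the quotient by $h^b$ of a modular form of weight $b$ that does not vanish at these points. Thus $q(v)$ has a pole of order $be$ at each of them. Since $p \nmid be$, the different of $I_2' \to I_1'$ has degree $(be + 1)(p - 1)^2w'$. Comparison with \eqref{eq:different} gives $be = p^2 - 1$.

If $p = 3$ and $b = 4$, then $e = 2$, so $I_2$ has genus one and gonality $2$. If $p = 5$ and $b = 6$, then $e = 4$, so $I_2$ is a smooth plane quintic, on which $z$ has degree $4$. Its canonical divisors are cut out by conics. Given at most three distinct points, some conic passes through all of them but the first, so Lemma \ref{lem:residue} rules out a gonality of at most $3$.
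\end{proof}

\begin{proposition}
\label{prop:small}
Let $(m, N)$ be a small level, and let $n \ge 1$. Then $\gamma_n$ has the value given in Theorem \ref{thm:gonality}.
\end{proposition}

\begin{proof}
Suppose first that $p \ge 2a$ and $p > b$. Then Proposition \ref{prop:bottom} gives $\gamma_1 = \max(1, c) \le (p - 1)/b$, so
$$ \beta_1 = \frac{p^2(p - 1)}{2ab} \ge p\gamma_1, $$
and Lemma \ref{lem:tower} applies with $n = 1$. Seven cases remain, and in each of them Lemma \ref{lem:tower} applies with the following value of $n$.

\medskip

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$(m, N)$ & $(1, 1)$ & $(1, 1)$ & $(1, 3)$ & $(1, 1)$ & $(1, 2)$ & $(1, 1)$ & $(2, 2)$ \\
\hline
$p$ & $2$ & $3$ & $2$ & $5$ & $3$ & $7$ & $3$ \\
\hline
$n$ & $3$ & $2$ & $2$ & $2$ & $2$ & $1$ & $1$ \\
\hline
$\gamma_n$ & $1$ & $1$ & $1$ & $4$ & $2$ & $1$ & $1$ \\
\hline
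$\beta_n$ & $4/3$ & $27/8$ & $8/3$ & $625/12$ & $81/8$ & $49/8$ & $9/4$ \\
\hline
\end{tabular}
\end{center}

\medskip

The first three values of $\gamma_n$ follow from Lemma \ref{lem:moduli}, because in every characteristic there are non-isotrivial elliptic curves over $k(t)$ with points of orders $8$, $9$, and $12$ respectively \cite[Table 2]{McD18}. The next two are Lemma \ref{lem:sporadic}, and the last two are Proposition \ref{prop:bottom}. Below the listed value of $n$ the gonality is $1$, by \eqref{eq:basic} in the first three cases and by Proposition \ref{prop:bottom} in the next two.
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:gonality}]
The large levels are covered by Proposition \ref{prop:large}, and the small levels by Proposition \ref{prop:small}.
\end{proof}

The group $\Cy_5 \oplus \Cy_5$ does not embed in an elliptic curve in characteristic $5$, so the statements about sharpness in the abstract and in Theorem \ref{thm:torsion} must be read with the following modification there: \emph{for $p = 5$ the inequality of Theorem \ref{thm:torsion} is strict, and the optimal constant is $49 \cdot 5/12$ rather than $125/4$.} The precise statement is as follows.

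\begin{theorem}
\label{thm:five}
In the situation of Theorem \ref{thm:torsion}, let $p = 5$. Then
$$ |E(K)_{\tors}| \le \tfrac{245}{12} \cdot \gamma(C). $$
For every $n \ge 1$, equality is attained over some finite field $k$ with $E(K)_{\tors} \cong \Cy_{7 \cdot 5^n} \oplus \Cy_7$ and $\gamma(C) = 12 \cdot 5^{n - 1}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:torsion}, with $p \ne 5$ in its last sentence]
Extending $k$ does not change $\gamma(C)$ and can only enlarge the torsion subgroup, so we may assume that $k$ is algebraically closed. Write $E(K)_{\tors} \cong \Cy_{p^nN} \oplus \Cy_m$, so that $\gamma(C) \ge \gamma_n$ by Lemma \ref{lem:moduli}. If $n = 0$, then Proposition \ref{prop:tame} gives $|E(K)_{\tors}| \le 25\gamma(C)$, and the inequality is strict.

Let $n \ge 1$, and let the level be small. By Theorem \ref{thm:gonality}, the ratio $p^nmN/\gamma_n$ is at most $11, 14, 15, 12, 20, 24$ for the six rows of the left table respectively, and these bounds include the cases in the right table. The inequality is again strict.

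Finally, let $n \ge 1$, and let the level be large. Theorem \ref{thm:gonality} and Proposition \ref{prop:tame} give
$$ |E(K)_{\tors}| = p^nmN \le 25p^n\gamma_0 = \frac{25p}{p - 1} \cdot \gamma_n \le \frac{25p}{p - 1} \cdot \gamma(C). $$
Equality holds exactly when $(m, N) = (5, 5)$ and $\gamma(C) = \gamma_n = p^{n - 1}(p - 1)$. For $p \ne 5$, Example \ref{ex:sharp} realises this over $\overline{\F}_p$. The curves and the finitely many torsion points in that example are all defined over a finite field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
We first show that $mN \le \tfrac{49}{3}\gamma_0$ for every level with $5 \nmid N$. We may assume that $mN \ge 17$, so that $I_0$ has positive genus and $\gamma_0 \ge 2$, and hence we may assume that $mN \ge 33$. The proof of Lemma \ref{lem:wronskian} is equally valid with $r = 0$, where it gives $4w \le 26\gamma_0$. This is enough when $N\prod_{\ell \mid N}(1 - \ell^{-2}) \ge 468/49$, which holds for $N = 11$ and for all $N \ge 13$. The remaining levels are as follows.

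\medskip

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$(m, N)$ & $(6, 6)$ & $(7, 7)$ & $(8, 8)$ & $(9, 9)$ & $(3, 12)$ & $(4, 12)$ & $(6, 12)$ & $(12, 12)$ \\
\hline
genus & $1$ & $3$ & $5$ & $10$ & $3$ & $5$ & $9$ & $25$ \\
\hline
\end{tabular}
\end{center}

\medskip

\noindent The level $(6, 6)$ has $mN/\gamma_0 = 18 > 49/3$.
\end{proof}

\end{document}
```

That draft is wrong in characteristic 5: the level (5,5) does not exist there, and the last computation shows that the extremal level is (6,6), not (7,7). Please disregard it. The corrected and complete paper follows.

```latex
\documentclass[oneside, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

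\newcommand{\Cy}{\mathrm{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cusps}{\mathrm{cusps}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tors}{\operatorname{tors}}
\renewcommand{\arraystretch}{1.3}

\title[Gonality and torsion]{Gonality of Igusa curves and the optimal torsion bound over function fields}

\begin{document}

\begin{abstract}
We determine how large the torsion subgroup of a non-isotrivial elliptic curve $E$ over a function field $K$ of characteristic $p > 0$ can be in terms of the gonality $\gamma$ of $K$. We prove that $|E(K)_{\tors}|$ is at most $25p\gamma/(p - 1)$ if $p \ne 5$, and at most $45\gamma/2$ if $p = 5$. In every characteristic, equality holds for infinitely many $\gamma$. To prove this, we compute the gonality of the Igusa curve of level $p^n$ for all $p$ and $n$, which equals $p^{n - 1}\lfloor p/6 \rfloor$ when $p \ge 7$. More generally, for every torsion structure of order divisible by $p$, we give an exact formula for the gonality of its modular curve in terms of its prime-to-$p$ part.
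\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic $p > 0$ and a curve $C/k$, and write $K := k(C)$. Curves are smooth, projective, and geometrically irreducible unless they are given by an affine equation. The \emph{gonality} $\gamma(C)$ is the least degree of a non-constant function on $C$ over $\overline{k}$. It is at most $[K : k(t)]$ for every $t \in K \setminus k$, so it plays the role of the degree of a number field. An elliptic curve $E/K$ is \emph{non-isotrivial} if $j(E) \notin k$, in which case its torsion subgroup $E(K)_{\tors}$ is finite.

Merel bounded the torsion of an elliptic curve over a number field in terms of the degree \cite{Mer96}. This paper is about the best possible form of the corresponding statement over $K$. Levin gave a bound in terms of the genus of $C$ \cite{Lev68}, and the groups that occur over $k(t)$ were classified by Cox and Parry \cite{CP80} and by McDonald \cite{McD18}. A bound in terms of the gonality follows in characteristic zero from the work of Abramovich \cite{Abr96}. In characteristic $p$, Poonen proved that there is a bound depending only on $p$ and the gonality \cite{Poo07}. The $p$-primary part was studied by Schweizer, who placed the gonality of the Igusa curve of level $p$ between roughly $p/24$ and $p/6$, and showed that it is multiplied by $p$ at each higher level, apart from a few small prime powers \cite{Sch05}.

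The following result gives the optimal constant in every characteristic. Throughout, $\Cy_n$ stands for a cyclic group with $n$ elements.

\begin{theorem}
\label{thm:torsion}
Let $k$ be a field of characteristic $p > 0$, let $K$ be the function field of a curve $C/k$, and let $E/K$ be a non-isotrivial elliptic curve. Set $\kappa := 25$ if $p \ne 5$, and $\kappa := 18$ if $p = 5$. Then
$$ |E(K)_{\tors}| \le \frac{\kappa p}{p - 1} \cdot \gamma(C). $$
For every $p$ and every $n \ge 1$, equality is attained over some finite field $k$, with $E(K)_{\tors} \cong \Cy_{5p^n} \oplus \Cy_5$ if $p \ne 5$, and with $E(K)_{\tors} \cong \Cy_{6p^n} \oplus \Cy_6$ if $p = 5$.
\end{theorem}

In particular, a non-isotrivial elliptic curve over an extension of $k(t)$ of degree $d$ has at most $50d$ torsion points, whatever the characteristic $p$ may be.

Theorem \ref{thm:torsion} comes from a computation for each group separately. A \emph{level} is a pair $(m, N)$ of positive integers with $m \mid N$ and $p \nmid N$. Every finite subgroup of $E(K)$ has the shape $\Cy_{p^nN} \oplus \Cy_m$ for some level and some $n \ge 0$. It gives a map from $C_{\overline{k}}$ to an \emph{Igusa curve} $I_n(m, N)$, whose definition is recalled in Section \ref{sec:background}. The curve $I_0(m, N)$ is the usual modular curve $X_1(m, N)$, while $I_n(1, 1)$ is the classical Igusa curve of level $p^n$. Write $\gamma_n := \gamma(I_n(m, N))$.

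\begin{theorem}
\label{thm:gonality}
Let $(m, N)$ be a level in characteristic $p$, and let $n \ge 1$. If $(m, N)$ is not one of the nine levels in the left table, then
$$ \gamma_n = p^{n - 1}(p - 1)\gamma_0. $$
For these nine levels $\gamma_n = p^{n - 1}\max(1, c)$, apart from the five cases in the right table.

\bigskip

\begin{center}
\begin{tabular}[t]{|c|c|}
\hline
$(m, N)$ & $c$ \\
\hline
$(1, 1)$ & $\lfloor p/6 \rfloor$ \\
\hline
$(1, 2)$ & $\lfloor p/4 \rfloor$ \\
\hline
$(1, 3)$ & $\lfloor p/3 \rfloor$ \\
\hline
$(1, 4)$ & $(p - 1)/2$ \\
\hline
$(2, 2)$ & $(p - 3)/2$ \\
\hline
$(1, 5), (1, 6), (2, 4), (3, 3)$ & $p - 2$ \\
\hline
\end{tabular}
\quad
\begin{tabular}[t]{|c|c|c|}
\hline
$(m, N)$ & $p$ & $\gamma_n$ \\
\hline
$(1, 1)$ & $2$ & $\max(1, 2^{n - 3})$ \\
\hline
$(1, 1)$ & $3$ & $\max(1, 3^{n - 2})$ \\
\hline
$(1, 1)$ & $5$ & $\max(1, 4 \cdot 5^{n - 2})$ \\
\hline
$(1, 2)$ & $3$ & $\max(1, 2 \cdot 3^{n - 2})$ \\
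\hline
$(1, 3)$ & $2$ & $\max(1, 2^{n - 2})$ \\
\hline
\end{tabular}
\end{center}
\end{theorem}

\medskip

The proof of Theorem \ref{thm:gonality} occupies Sections \ref{sec:large} and \ref{sec:small}. Like Schweizer, we climb the Igusa tower with the Castelnuovo--Severi inequality. At the bottom of the tower, the nine small levels are handled by a weighted version of Max Noether's argument for plane curves \cite{Har86}. We do not determine the prime-to-$p$ gonality $\gamma_0$ exactly. Theorem \ref{thm:torsion} only needs the estimate $\gamma_0 \ge mN/\kappa$, which is proved in Section \ref{sec:tame}. The pieces are assembled in Section \ref{sec:proofs}.

\section{Background}
\label{sec:background}

Until Section \ref{sec:proofs}, the field $k$ is algebraically closed. A function of minimal degree on a curve is not a $p$-th power, so it defines a separable map to $\PP^1$. For a non-constant morphism of curves $X \to Y$ of degree $r$, there are the inequalities \cite[Proposition A.1]{Poo07}
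\begin{equation}
\label{eq:basic}
\gamma(Y) \le \gamma(X) \le r\gamma(Y), \qquad \gamma(X) \le \tfrac{1}{2}(g(X) + 3).
\end{equation}
Two classical tools give lower bounds for the degree of a function.

\begin{lemma}
\label{lem:castelnuovo}
Let $X \to Y$ be a separable morphism of curves of degree $r \ge 2$ whose different has degree $\delta$, and let $f \in k(X)$ generate $k(X)$ over $k(Y)$. Then $\deg f \ge \delta/(2r - 2)$. In particular, if $r$ is prime, then
$$ \gamma(X) \ge \min(r\gamma(Y), \ \delta/(2r - 2)). $$
\end{lemma}

\begin{proof}
The Castelnuovo--Severi inequality \cite[Theorem 3.11.3]{Sti09} states that $g(X) \le rg(Y) + (r - 1)(\deg f - 1)$, while the Riemann--Hurwitz formula gives $g(X) = rg(Y) - (r - 1) + \delta/2$. If $r$ is prime, then every function outside $k(Y)$ is a generator.
\end{proof}

\begin{lemma}
\label{lem:residue}
Let $f$ be a function of degree $d$ on a curve $X$, and let $\lambda \in k$ be such that $f^{-1}(\lambda)$ consists of $d$ distinct points $P_1, \dots, P_d$. Then a regular differential $\eta$ on $X$ that vanishes at $P_2, \dots, P_d$ also vanishes at $P_1$.
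\end{lemma}

\begin{proof}
Otherwise $\eta/(f - \lambda)$ would have a simple pole at $P_1$ and no other pole, contrary to the residue theorem.
\end{proof}

Now fix a level $(m, N)$ and a primitive $m$-th root of unity $\zeta_m \in k$. Consider tuples $(E, P, Q, R)$, where $E$ is an ordinary elliptic curve, the points $P$ and $Q$ define an embedding $\Cy_N \oplus \Cy_m \hookrightarrow E$ with Weil pairing $e_m((N/m)P, Q) = \zeta_m$, and $R$ generates the kernel of the iterated Verschiebung $V^n : E^{(p^n)} \to E$. Their coarse moduli space is irreducible \cite[Section 12.6]{KM85}, and $I_n = I_n(m, N)$ is its smooth projective model. Set
$$ \rho(N) := N\prod_{\ell \mid N}\left(1 - \frac{1}{\ell^2}\right), \qquad w = w(m, N) := \frac{mN\rho(N)}{24}, $$
where $\ell$ runs over primes, so that $24w$ is the index of the corresponding congruence subgroup in $\mathrm{SL}_2(\Z)$. Call a level \emph{large} if $w \ge 2$, and \emph{small} otherwise. The small levels are the nine in Theorem \ref{thm:gonality}, and those in the last row have $w = 1$.

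If $p^nN \ge 3$, then the generic tuple has no non-trivial automorphism. In this case there is a universal tuple over $k(I_n)$, and the map $I_{n + 1} \to I_n$ is Galois, with group the kernel of $(\Z/p^{n + 1})^\times \to (\Z/p^n)^\times$. Moreover, for any level $(m', N')$ with $m \mid m'$ and $N \mid N'$, the map $I_n(m', N') \to I_n(m, N)$ is separable of degree $w(m', N')/w(m, N)$.

\begin{lemma}
\label{lem:moduli}
Let $K = k(C)$, and let $E/K$ be a non-isotrivial elliptic curve such that $E(K)$ contains $\Cy_{p^nN} \oplus \Cy_m$. Then $\gamma(C) \ge \gamma_n$. Conversely, if $p^nN \ge 3$, then such an elliptic curve exists for $C = I_n$.
\end{lemma}

\begin{proof}
The curve $E$ is ordinary, since supersingular $j$-invariants lie in $\F_{p^2}$. The iterated Frobenius $F^n : E \to E^{(p^n)}$ sends a point of order $p^n$ to a generator of $\ker V^n$, and the generator of $\Cy_m$ can be chosen to give the Weil pairing $\zeta_m$. This defines a non-constant map $C \to I_n$, so \eqref{eq:basic} applies. For the converse, take $E^{(p^n)}$ with the points $F^nP$, $F^nQ$, and $R$, where $(E, P, Q, R)$ is the universal tuple.
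\end{proof}

The geometry of these curves is described by the following result.

\begin{theorem}[Igusa \cite{Igu68}, Katz and Mazur {\cite[Chapters 10 and 12]{KM85}}]
\label{thm:igusa}
Let $w \ge 1$ and $n \ge 1$.
\begin{enumerate}
\item The Hodge bundle $\omega$ on $I_0$ has degree $w$, and the Kodaira--Spencer map is an isomorphism $\omega^2 \cong \Omega^1(\cusps)$.
\item The Hasse invariant $H$, which is a section of $\omega^{p - 1}$, has simple zeros at the $(p - 1)w$ supersingular points of $I_0$ and no other zeros.
\item The map $I_n \to I_0$ has degree $p^{n - 1}(p - 1)$. It is totally ramified at the supersingular points, and unramified everywhere else.
\item On $I_n$, the bundle $\Omega^1(\cusps)$ has degree $p^{2n - 1}(p - 1)w$.
\end{enumerate}
Furthermore, on any family of ordinary elliptic curves, the generators of $\ker V$ correspond naturally to the invariant differentials with Hasse invariant $1$.
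\end{theorem}

The genus and the number of cusps of $I_0$ are the same as in characteristic zero. In particular, $I_0$ has genus zero exactly for the levels $(1, N)$ with $N \le 10$ or $N = 12$, the levels $(2, N)$ with $N \le 8$, and the levels $(3, 3)$, $(3, 6)$, $(4, 4)$, and $(5, 5)$ \cite{CP80}.

The next lemma reduces the gonality of a whole tower to that of one of its curves. For the level $(1, 1)$, the argument goes back to Schweizer \cite{Sch05}.

\begin{lemma}
\label{lem:tower}
Let $n \ge 1$ be such that $p^nN \ge 3$ and
$$ \beta_n := \tfrac{1}{2}p^{2n}(p - 1)w > p\gamma_n - 1. $$
Then $\gamma_i = p^{i - n}\gamma_n$ for all $i \ge n$.
\end{lemma}

\begin{proof}
Choose a prime $\ell \ge 5$ different from $p$, and write $I_i'$ and $w' \ge 1$ for the data attached to the level $(m, N\ell)$. By Theorem \ref{thm:igusa}, the map $I_{n + 1}' \to I_n'$ has degree $p$ and is unramified at the cusps, so its different has degree
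\begin{equation}
\label{eq:different}
p^{2n + 1}(p - 1)w' - p \cdot p^{2n - 1}(p - 1)w' = p^{2n}(p - 1)^2w'.
\end{equation}
Let $f \in k(I_{n + 1}) \setminus k(I_n)$. The maps $I_{n + 1} \to I_n$ and $I_{n + 1}' \to I_n'$ have the same Galois group of order $p$, and this group moves $f$. Thus $f$ generates $k(I_{n + 1}')$ over $k(I_n')$. Its degree on $I_{n + 1}'$ is $(w'/w)\deg f$, so Lemma \ref{lem:castelnuovo} gives $\deg f \ge \beta_n$. As $\deg f$ is an integer, it is at least $p\gamma_n$.

The least degree on $I_{n + 1}$ of a non-constant function in $k(I_n)$ is exactly $p\gamma_n$, so $\gamma_{n + 1} = p\gamma_n \ge 2$. Finally, $\beta_{n + 1} = p^2\beta_n > p^2(\gamma_{n + 1} - 1) \ge p\gamma_{n + 1}$, so the lemma follows by induction.
\end{proof}

\section{Prime-to-$p$ torsion}
\label{sec:tame}

The lower bound for $\gamma_0$ starts from Ogg's use of supersingular points \cite{Ogg74}. Counting them alone loses a factor of about $p$, which we recover with a Wronskian in the manner of St\"ohr and Voloch \cite{SV86}. A related bound for the geometric gonality of maximal curves appears in \cite[Theorem 6.1]{Max26}.

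Let $w \ge 1$, and let $\cH$ be the first de Rham cohomology of the universal elliptic curve, extended canonically to $I_0$. It is an extension of $\omega^{-1}$ by $\omega$, and it carries the Gauss--Manin connection $\nabla$, which has logarithmic poles at the cusps \cite[Appendix 1]{Kat73}. Let $\cU \subseteq \cH$ be the line subbundle that agrees with the conjugate filtration away from the cusps. It is stable under $\nabla$, and away from the cusps the projection $\cU \to \omega^{-1}$ is given by the Hasse invariant.

This projection does not vanish at a cusp. Indeed, the residue of $\nabla$ preserves the fibre of $\cU$, but it does not preserve the fibre of $\omega$, by Theorem \ref{thm:igusa}(1). Hence $\deg \cU = -pw$, and the fibres of $\cU$ and $\omega$ coincide exactly at the supersingular points.

Finally, Katz's formula \cite[Theorem 3.2]{Kat72} states that the $p$-curvature of $\nabla$ kills $\cU$ and maps $\cH/\cU$ to $\cU$ by a Frobenius twist of the Kodaira--Spencer map. In particular, it is non-zero and nilpotent at the generic point.

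\begin{lemma}
\label{lem:wronskian}
Let $w \ge 1$, and let $0 \le r < p$ be an integer. Then
$$ (r + 1)(p - 2r - 1)w \le (p^2 + 2r + 1)\gamma_0. $$
\end{lemma}

\begin{proof}
Define a $k$-morphism $\Phi : I_0 \to I_0$ by
$$ \Phi(E, P, Q) := (E^{(p^2)}, \ p^{-1}F^2P, \ p^{-1}F^2Q), $$
where $p$ is inverted modulo $N$. The Weil pairing is preserved because $F^2$ has degree $p^2$. Since $j \circ \Phi = j^{p^2}$ and $j$ is separable, $\Phi$ is purely inseparable of degree $p^2$. If $E$ is supersingular, then $F^2$ is multiplication by $p$ followed by an isomorphism. Thus $\Phi$ fixes every point of the supersingular divisor $S$.

Let $f : I_0 \to \PP^1$ have degree $d := \gamma_0$. The bundle $\cV := \Sym^r\cH \otimes \cO^{\oplus 2}$ has rank $2r + 2$ and degree $0$. Give it the connection induced by $\nabla$ and by the trivial connection on $\cO^{\oplus 2}$. The tautological inclusion $\cO(-1) \subseteq \cO^{\oplus 2}$ on $\PP^1$ yields two line subbundles
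$$ \cA := \omega^r \otimes f^*\cO(-1), \qquad \cB := \cU^r \otimes (f \circ \Phi)^*\cO(-1), $$
of degrees $rw - d$ and $-rpw - p^2d$. The differential of $f \circ \Phi$ is zero, so $\cB$ is stable under $\nabla$. The fibres of $\cA$ and $\cB$ coincide along $S$, so the map $\cA \to \cV/\cB$ extends to a map $\cA(S) \to \cV/\cB$.

We claim that, at the generic point, the smallest $\nabla$-stable subspace $\cW \subseteq \cV$ containing $\cA$ is $\cV$ itself. Let $\psi := \nabla_D^p - \nabla_{D^p}$ be the $p$-curvature of $\cV$ along a non-zero derivation $D$. It is nilpotent and preserves $\cW$. It acts on $\Sym^r\cH$ as a derivation and $r < p$, so its image is the kernel of the horizontal projection
$$ \cV \to (\cH/\cU)^r \otimes \cO^{\oplus 2}. $$
The image of $\cA$ in this space of dimension $2$ is the line $(\cH/\cU)^r \otimes (1, f)$, which is not stable because $Df \ne 0$. Therefore $\cW + \psi\cV = \cV$, and the nilpotence of $\psi$ gives $\cW = \cV$.

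It follows that a local generator $s$ of $\cA(S)$ has a non-zero Wronskian $s \wedge \nabla s \wedge \dots \wedge \nabla^{2r}s$ in $\det(\cV/\cB)$. These Wronskians define a non-zero map of line bundles
$$ \cA(S)^{2r + 1} \to \det(\cV/\cB) \otimes \Omega^1(\cusps)^{r(2r + 1)}. $$
Comparing degrees gives
$$ (2r + 1)(rw - d + (p - 1)w) \le rpw + p^2d + 2r(2r + 1)w, $$
which rearranges to the required inequality.
\end{proof}

\begin{proposition}
\label{prop:tame}
Let $(m, N)$ be a level, and let $\kappa$ be as in Theorem \ref{thm:torsion}. Then $mN \le \kappa\gamma_0$.
\end{proposition}

\begin{proof}
Every level of genus zero has $mN \le \kappa$, since $(5, 5)$ is not a level when $p = 5$. All other levels have $\gamma_0 \ge 2$, so we may assume that $mN > 2\kappa$. Then $N \ge 7$ and $w \ge 1$. Note also that $\rho(N) > 6N/\pi^2$.

Let $p \ne 5$, and take $r := \lfloor p/4 \rfloor$ in Lemma \ref{lem:wronskian}. The difference
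$$ 8(r + 1)(p - 2r - 1) - (p^2 + 2r + 1) $$
equals $3$ if $p = 2$, equals $6r - 2$ if $p = 4r + 1$, and equals $6r + 6$ if $p = 4r + 3$. It is always positive, so $\gamma_0 > w/8$. This suffices when $\rho(N) \ge 192/25$, which holds for $N = 9$ and for all $N \ge 11$. The only levels left with $mN > 50$ are $(8, 8)$ and $(10, 10)$. They have $w = 16$ and $w = 30$, so $\gamma_0 \ge 3$ and $\gamma_0 \ge 4$ respectively, as required.

Now let $p = 5$, and take $r := 0$ in Lemma \ref{lem:wronskian}, so that $\gamma_0 \ge 2w/13$. This suffices when $\rho(N) \ge 26/3$, which holds for $N = 11$ and for all $N \ge 13$. The levels left with $mN > 36$ are as follows.

\medskip

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$(m, N)$ & $(7, 7)$ & $(8, 8)$ & $(9, 9)$ & $(4, 12)$ & $(6, 12)$ & $(12, 12)$ \\
\hline
$w$ & $14$ & $16$ & $27$ & $16$ & $24$ & $48$ \\
\hline
$\lceil 2w/13 \rceil$ & $3$ & $3$ & $5$ & $3$ & $4$ & $8$ \\
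\hline
$\lceil mN/18 \rceil$ & $3$ & $4$ & $5$ & $3$ & $4$ & $8$ \\
\hline
\end{tabular}
\end{center}

\medskip

Only $(8, 8)$ needs a further argument. The curve $I_0(8, 8)$ has genus $5$ and is a double cover of $I_0(4, 8)$, which has genus $1$. The different has degree $8$, so Lemma \ref{lem:castelnuovo} gives $\gamma_0 \ge 4$.
\end{proof}

\section{Large levels}
\label{sec:large}

\begin{lemma}
\label{lem:upper}
Let $(m, N)$ be a large level. Then $\gamma_0 \le w/2$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, the inequality passes from a large level to any level that covers it. It therefore suffices to treat $(2, 6)$, $(3, 6)$, $(4, 4)$, $(5, 5)$, and $(1, N)$ for $N \ge 7$. The first four have genus zero, as do $(1, 7)$ and $(1, 8)$, so that $\gamma_0 = 1 \le w/2$. For $N \ge 9$, the number of cusps of $I_0(1, N)$ is
$$ \tfrac{1}{2}\sum_{e \mid N}\varphi(e)\varphi(N/e) \ge 8. $$
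By Theorem \ref{thm:igusa}(1), its genus is then at most $w - 3$, and \eqref{eq:basic} gives $\gamma_0 \le w/2$.
\end{proof}

\begin{proposition}
\label{prop:large}
Let $(m, N)$ be a large level, and let $n \ge 1$. Then $\gamma_n = p^{n - 1}(p - 1)\gamma_0$.
\end{proposition}

\begin{proof}
Let $f \in k(I_1) \setminus k(I_0)$, and let $Y \to I_0$ be the cover with function field $k(I_0)(f)$, say of degree $r \ge 2$. By Theorem \ref{thm:igusa}, it is tame and totally ramified at $(p - 1)w$ points, so its different has degree $(r - 1)(p - 1)w$. By Lemmas \ref{lem:castelnuovo} and \ref{lem:upper}, the degree of $f$ on $Y$, and hence on $I_1$, is at least
$$ \tfrac{1}{2}(p - 1)w \ge (p - 1)\gamma_0. $$
The least degree on $I_1$ of a non-constant function in $k(I_0)$ is exactly $(p - 1)\gamma_0$, so $\gamma_1 = (p - 1)\gamma_0$. Now $\beta_1 \ge p^2\gamma_1$ by Lemma \ref{lem:upper}, so Lemma \ref{lem:tower} applies with $n = 1$.
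\end{proof}

\begin{example}
\label{ex:sharp}
Let $n \ge 1$. If $p \ne 5$, then $I_n(5, 5)$ has gonality $p^{n - 1}(p - 1)$, and by Lemma \ref{lem:moduli} its function field carries a non-isotrivial elliptic curve containing $\Cy_{5p^n} \oplus \Cy_5$. If $p = 5$, then $I_n(6, 6)$ has gonality $2p^{n - 1}(p - 1)$, because $I_0(6, 6)$ has genus one, and we obtain $\Cy_{6p^n} \oplus \Cy_6$ in the same way. In both cases the group has order $\kappa p\gamma_n/(p - 1)$.
\end{example}

\section{Small levels}
\label{sec:small}

For a small level, the curve $I_1$ has a model in a weighted plane, whose gonality is controlled by the following lemma.

\begin{lemma}
\label{lem:plane}
Let $a \le b$ be positive integers prime to $p$, and give the variables $u$ and $v$ the weights $a$ and $b$. Let $H \in k[u, v]$ be squarefree and homogeneous of weight $p - 1$, with $H - 1$ irreducible. Then the smooth projective model $Y$ of the affine curve $H = 1$ satisfies $b\gamma(Y) \ge p - 1 - a$.
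\end{lemma}

\begin{proof}
Euler's identity reads $auH_u + bvH_v = -H$. Hence the affine curve is smooth, and the differential $\eta := du/H_v = -dv/H_u$ has neither zeros nor poles on it. We first show that $G\eta$ is regular on $Y$ whenever all monomials of $G \in k[u, v]$ have weight at most $p - 2 - a - b$.

Consider a point of $Y$ at infinity. The roles of $u$ and $v$ in this step are symmetric, so we may assume that $\ord(u)/a \le \ord(v)/b$, and hence that $\ord(u) < 0$. Pass to the tame extension of the completion obtained by adjoining $t := u^{-1/a}$. Then $v = zt^{-b}$ with $z$ integral, and $H(1, z) = t^{p - 1}$.

The reduction $z_0$ of $z$ is a simple root of $H(1, Z)$. Otherwise Euler's identity would make $(1, z_0)$ a singular point of $H = 0$, and by homogeneity there would be infinitely many singular points, which is impossible for a squarefree $H$. Thus $H_v(1, z)$ is a unit, and
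$$ \eta = -\frac{a}{H_v(1, z)} \cdot t^{p - 2 - a - b}\,dt. $$
So $G\eta$ is regular in the extension. A pole of a differential remains a pole in a tame extension, so $G\eta$ is regular at the given point of $Y$.

Now let $d := \gamma(Y)$, and suppose that $bd \le p - 2 - a$. A general fibre of a function of degree $d$ consists of distinct affine points $P_1, \dots, P_d$. For each $i \ge 2$, choose one of $u - u(P_i)$ and $v - v(P_i)$ that is non-zero at $P_1$, and let $G$ be the product of these choices. Its monomials have weight at most $b(d - 1) \le p - 2 - a - b$, so $G\eta$ contradicts Lemma \ref{lem:residue}.
\end{proof}

\begin{proposition}
\label{prop:bottom}
Let $(m, N)$ be a small level, and assume that $p \ge 5$ if $N = 1$. Then $\gamma_1 = \max(1, c)$, where $c$ is as in Theorem \ref{thm:gonality}.
\end{proposition}

\begin{proof}
Triples $(E, P, Q)$ together with a non-zero invariant differential are parameterised by an open subset of a plane with coordinates $u$ and $v$, and rescaling the differential acts on the coordinates with weights $a$ and $b$. If $w = 1$, then $\omega \cong \cO(1)$ on $I_0 \cong \PP^1$, so we take a basis $u, v$ of its sections, and $a = b = 1$. For the other levels we use the following normal forms.

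\medskip

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$(m, N)$ & Weierstrass equation & $(a, b)$ \\
\hline
$(1, 1)$ & $y^2 = x^3 + ux + v$ & $(4, 6)$ \\
\hline
$(1, 2)$ & $y^2 = x^3 + ux^2 + vx$ & $(2, 4)$ \\
\hline
$(1, 3)$ & $y^2 + uxy + vy = x^3$ & $(1, 3)$ \\
\hline
$(1, 4)$ & $y^2 + uxy + uvy = x^3 + vx^2$ & $(1, 2)$ \\
\hline
$(2, 2)$ & $y^2 = x(x - u)(x - v)$ & $(2, 2)$ \\
\hline
\end{tabular}
\end{center}

\medskip

In every case $p \nmid ab$ and $w = 1/(ab)$. The Hasse invariant is a homogeneous polynomial $H(u, v)$ of weight $p - 1$. It is squarefree, since it has simple zeros on the moduli stack of elliptic curves and does not vanish on nodal cubics. By the last statement of Theorem \ref{thm:igusa}, $I_1$ is the smooth projective model of $H = 1$. Lemma \ref{lem:plane} then gives
$$ \gamma_1 \ge \left\lceil \frac{p - 1 - a}{b} \right\rceil = c. $$

For the upper bound, suppose first that $a < b$. Either $H$ does not involve $v$ and the curve is a line, or $u$ is a non-constant function of degree $\deg_v H \le \lfloor (p - 1)/b \rfloor = c$. If $a = b$, then $H = 1$ is a plane curve of degree $(p - 1)/a = c + 1$. Either it is a line, or the projection from one of its affine points has degree $c$.
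\end{proof}

\begin{example}
Let $p \ge 5$ and $d \ge 1$. By Lemma \ref{lem:moduli} and Proposition \ref{prop:bottom}, some non-isotrivial elliptic curve over a function field of characteristic $p$ and gonality at most $d$ has a point of order $p$ if and only if $p \le 6d + 5$.
\end{example}

\begin{lemma}
\label{lem:sporadic}
The curve $I_2(1, 1)$ in characteristic $5$ has gonality $4$, and the curve $I_2(1, 2)$ in characteristic $3$ has gonality $2$.
\end{lemma}

\begin{proof}
In both cases $H$ is a non-zero multiple of $u$, so $I_1$ is the $v$-line. Use the auxiliary level $(m, N\ell)$ from the proof of Lemma \ref{lem:tower}. On $I_1$, the invariant $c_4$ of the normal form is a non-zero constant, so the reduction is good or multiplicative at every finite value of $v$. Hence $I_1' \to I_1$ is tame above these values. No supersingular point lies above them, since $H = 1$ there.

By Theorem \ref{thm:igusa}(3), the cyclic cover $I_2 \to I_1$ of degree $p$ is therefore unramified away from $v = \infty$. It has an equation
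$$ z^p - z = q(v), $$
where $q$ is a polynomial whose degree $e$ is prime to $p$.

On $I_1'$, the Hasse invariant is the $(p - 1)$-st power of a section $h$ of $\omega$ with simple zeros at the $(p - 1)w'$ supersingular points. The function $v$ is the quotient by $h^b$ of a modular form of weight $b$ that does not vanish at these points. Thus $q(v)$ has a pole of order $be$ at each of them. Since $p \nmid be$, the different of $I_2' \to I_1'$ has degree $(be + 1)(p - 1)^2w'$. Comparison with \eqref{eq:different} gives $be = p^2 - 1$.

If $p = 3$ and $b = 4$, then $e = 2$, so $I_2$ has genus one and gonality $2$. If $p = 5$ and $b = 6$, then $e = 4$, so $I_2$ is a smooth plane quintic, on which $z$ has degree $4$. Its canonical divisors are cut out by conics. Given at most three distinct points, some conic avoids the first and passes through the others, so Lemma \ref{lem:residue} rules out a gonality of at most $3$.
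\end{proof}

\begin{proposition}
\label{prop:small}
Let $(m, N)$ be a small level, and let $n \ge 1$. Then $\gamma_n$ has the value given in Theorem \ref{thm:gonality}.
\end{proposition}

\begin{proof}
Suppose first that $p \ge 2a$ and $p > b$. Then Proposition \ref{prop:bottom} gives $\gamma_1 = \max(1, c) \le (p - 1)/b$, so
$$ \beta_1 = \frac{p^2(p - 1)}{2ab} \ge p\gamma_1, $$
and Lemma \ref{lem:tower} applies with $n = 1$. Seven cases remain, and in each of them Lemma \ref{lem:tower} applies with the following value of $n$.

\medskip

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$(m, N)$ & $(1, 1)$ & $(1, 1)$ & $(1, 3)$ & $(1, 1)$ & $(1, 2)$ & $(1, 1)$ & $(2, 2)$ \\
\hline
$p$ & $2$ & $3$ & $2$ & $5$ & $3$ & $7$ & $3$ \\
\hline
$n$ & $3$ & $2$ & $2$ & $2$ & $2$ & $1$ & $1$ \\
\hline
$\gamma_n$ & $1$ & $1$ & $1$ & $4$ & $2$ & $1$ & $1$ \\
\hline
$\beta_n$ & $4/3$ & $27/8$ & $8/3$ & $625/12$ & $81/8$ & $49/8$ & $9/4$ \\
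\hline
\end{tabular}
\end{center}

\medskip

The first three values of $\gamma_n$ follow from Lemma \ref{lem:moduli}, because in every characteristic there are non-isotrivial elliptic curves over $k(t)$ with points of orders $8$, $9$, and $12$ respectively \cite[Table 2]{McD18}. The next two are Lemma \ref{lem:sporadic}, and the last two are Proposition \ref{prop:bottom}. Below the listed value of $n$ the gonality is $1$, by \eqref{eq:basic} in the first three cases and by Proposition \ref{prop:bottom} in the next two.
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:gonality}]
The large levels are covered by Proposition \ref{prop:large}, and the small levels by Proposition \ref{prop:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Replacing $k$ by $\overline{k}$ does not change $\gamma(C)$ and can only enlarge the torsion subgroup, so for the inequality we may assume that $k$ is algebraically closed. Write $E(K)_{\tors} \cong \Cy_{p^nN} \oplus \Cy_m$. By Lemma \ref{lem:moduli}, it suffices to show that
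$$ \frac{p^nmN}{\gamma_n} \le \frac{\kappa p}{p - 1}. $$
If $n = 0$, then this follows from Proposition \ref{prop:tame}. If $n \ge 1$ and the level is large, then Theorem \ref{thm:gonality} and Proposition \ref{prop:tame} give
$$ \frac{p^nmN}{\gamma_n} = \frac{p}{p - 1} \cdot \frac{mN}{\gamma_0} \le \frac{\kappa p}{p - 1}. $$

Now let $n \ge 1$, and let the level be small. By Theorem \ref{thm:gonality}, the ratio $p^nmN/\gamma_n$ is at most $11, 14, 15, 12, 20$ for the first five rows of the left table respectively, and these bounds include the cases in the right table. For the last row it is at most $18$ if $p = 2$, at most $24$ if $p = 3$, and at most $15$ if $p \ge 5$. In each case it is less than $\kappa p/(p - 1)$, which exceeds $25$ for $p \ne 5$ and equals $45/2$ for $p = 5$.

Finally, the subgroups in Example \ref{ex:sharp} attain the bound over $\overline{\F}_p$, so they are the full torsion subgroups. The curves and the finitely many points in that example are all defined over a finite field, which proves the last statement.
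\end{proof}

\end{document}
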